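\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\title{Twisted K\"ahler--Einstein metrics via contact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Darvas and Zhang that a big class with delta invariant greater than one contains a twisted K\"ahler--Einstein metric. We bound a finite energy potential from below by an average of finitely many envelopes. These averages lie in a fixed compact set and their Lelong numbers are at most the expected ones, so properness of the Ding functional follows directly from the Demailly--Koll\'ar theorem. The proof uses no geodesics, no test curves and no convexity of the Ding functional, and the twisting current need not be positive.
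\end{abstract}

\noindent\textbf{\textit{Keywords:}} K\"ahler--Einstein metric, delta invariant, envelope, contact set.

\section{Introduction}

Theorems of Yau--Tian--Donaldson type produce K\"ahler--Einstein (KE) metrics from a stability condition. For Fano manifolds such theorems were proved in \cite{CDS15,Tia15}, and later by a variational method in \cite{BBJ21}. Darvas and Zhang \cite{DZ24} extended the uniform version to big cohomology classes, with stability measured by the delta invariant of \cite{FO18,BJ20}. The purpose of this paper is to give a direct proof of their theorem.

We begin with the equation. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form whose class $\{\theta\}$ is big. With $\ddc=i\partial\bar\partial/2\pi$, write $\Ric\omega=\theta+\eta+\ddc f$, where the form $\eta$ and the function $f$ are smooth. Fix a quasi-plurisubharmonic (qpsh) function $\psi$ and put $\eta_\psi:=\eta+\ddc\psi$. The twisted KE equation $\Ric\theta_u=\theta_u+\eta_\psi$ for the current $\theta_u:=\theta+\ddc u\geq0$ takes the scalar form
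\begin{equation}\label{eq:KE}
\theta_u^n=e^{-u+f-\psi}\omega^n,
\end{equation}
where the product on the left is the non-pluripolar one \cite{BEGZ10}.

A prime divisor over $X$ is a prime divisor $E$ in a K\"ahler manifold $Y$ equipped with a proper bimeromorphic map $\pi:Y\to X$. Let $A_X(E)=1+\mathrm{coeff}_E(K_Y-\pi^*K_X)$ be its log discrepancy, and let $\nu(\psi,E)$ be the generic Lelong number of $\pi^*\psi$ along $E$. The expected Lelong number and the twisted delta invariant are
\[
S_\theta(E):=\frac1{\vol(\{\theta\})}\int_0^\infty\vol(\{\pi^*\theta\}-x\{E\})\,\mathrm dx,
\qquad
\delta_\psi(\{\theta\}):=\inf_E\frac{A_X(E)-\nu(\psi,E)}{S_\theta(E)}.
\]
Classes that are not big have volume zero, and $0<S_\theta(E)<\infty$.

\begin{theorem}\label{thm:main}
If $\delta_\psi(\{\theta\})>1$, then \eqref{eq:KE} has a solution $u\in\PSH(X,\theta)$ with minimal singularity.
\end{theorem}

Taking $\eta=0$ and $\psi=0$, and writing $\delta=\delta_0$, gives the untwisted case.

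\begin{corollary}\label{cor:main}
If $-K_X$ is big and $\delta(-K_X)>1$, then $c_1(-K_X)$ contains a KE metric with minimal singularity.
\end{corollary}

Under the extra assumption $\eta_\psi\geq0$, Theorem \ref{thm:main} is the main result of \cite[Theorem 1.2]{DZ24}. The proof given there extends the Ross--Witt Nystr\"om correspondence \cite{RWN14} to big classes, computes the slope of the Ding functional along subgeodesic rays, and identifies $\delta_\psi$ with a geodesic stability threshold. It then constructs a destabilizing ray using the convexity theorem of \cite{BP08}. Recently Darvas and Zhang \cite{DZ26} removed the assumption $\eta_\psi\geq0$ and also allowed klt pairs. They keep the geodesic stability theorem of \cite{DZ24}, and obtain the destabilizing ray by applying Demailly--Koll\'ar continuity to the Legendre transforms of converging geodesic segments. In special cases other arguments are available. Zhang \cite{Zh24} treats ample classes by quantization, and Xu \cite{Xu23} reduces Corollary \ref{cor:main} to the theorem of Li--Tian--Wang \cite{LTW22} by the minimal model program.

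Thus the statement of Theorem \ref{thm:main} is known, and our contribution is the proof. We replace the whole theory of rays by the following result, in which $\mathcal E^1(X,\theta)$ is the finite energy class and $I_\theta$ is the Monge--Amp\`ere energy.

\begin{theorem}\label{thm:basis}
For every integer $N\geq2$ there is an $L^1$-compact set $\mathcal B_N\subset\PSH(X,\frac{N-1}{N}\theta)$ with the following properties.
\begin{enumerate}
\item[(i)] $\nu(v,E)\leq S_\theta(E)$ for all $v\in\mathcal B_N$ and all prime divisors $E$ over $X$.
\item[(ii)] For every $u\in\mathcal E^1(X,\theta)$ with $u\leq0$ there is $v\in\mathcal B_N$ such that
\[
v\leq\Big(1-\frac1N\Big)u-I_\theta(u)+1.
\]
\end{enumerate}
\end{theorem}

The set $\mathcal B_N$ is explicit. Its elements are the functions $\frac1N(\phi_1+\dots+\phi_{N-1})$, where $\phi_k\leq0$ is $\theta$-psh and the contact set $\{\phi_k=0\}$ carries at least the fraction $k/N$ of the volume. Properties (i) and (ii) each come from a counting argument. Together with the Demailly--Koll\'ar theorem, they give a Moser--Trudinger inequality.

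\begin{theorem}\label{thm:MT}
If $\delta_\psi(\{\theta\})>1$, then there are $p>1$ and $C>0$ such that
\begin{equation}\label{eq:MT}
\int_Xe^{-p(u+\psi)}\omega^n\leq Ce^{-I_\theta(u)}\qquad\text{for all }u\in\mathcal E^1(X,\theta)\text{ with }\sup_Xu=0.
\end{equation}
\end{theorem}

This one inequality supplies all that the variational method of \cite{BBGZ13} requires: properness of the Ding functional, convergence along a minimizing sequence, and an $L^p$ density for the minimizer. In particular we do not need the openness theorem of Guan--Zhou \cite{GZ15}, and the integrability of $e^{-\psi}$ is a consequence rather than a hypothesis.

Several ideas are borrowed. The elements of $\mathcal B_N$ imitate the basis type divisors of Fujita--Odaka \cite{FO18}, and (i) is modelled on \cite[Lemma 2.2]{FO18}. The comparison of masses with volumes behind it is also used in \cite[\S4]{DZ24}. Bounding a potential below by a member of a compact family and then applying \cite{DK01} is how Rubinstein--Tian--Zhang \cite{RTZ21} treat Bergman potentials, and absorbing a small multiple of $u$ follows \cite{Zh24}. The envelopes in our proof of (ii) are known to be the Legendre transforms of the geodesic segment ending at $u$ \cite{Dar17,DR16}. So the idea of applying \cite{DK01} to them is already in \cite{DZ26}, and our estimate \eqref{eq:sum} is a discrete, one-sided relative of the energy formula of \cite{RWN14}. The new step is to select the envelopes by the mass of their contact sets and average them. This treats each potential separately, so no limiting ray has to be constructed.

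\paragraph{Future directions.} We only consider smooth $X$. Theorem \ref{thm:basis} applies on a resolution of a singular variety, so we expect that combining it with the singular Demailly--Koll\'ar theorem \cite[Theorem 1.1]{DZ26} shortens the proof for klt pairs as well.

\paragraph{Organization.} Section \ref{sec:pre} states the general results that we quote, none of which involves stability. Theorem \ref{thm:basis} is proved in Section \ref{sec:contact}, and Theorems \ref{thm:MT} and \ref{thm:main} in Section \ref{sec:KE}.

\section{Preliminaries}\label{sec:pre}

\subsection{Finite energy pluripotential theory}

We give $\PSH(X,\theta)$ the $L^1$ topology. The subset defined by $\sup_Xu=0$ is compact, and if $u_j\to u$ then $\limsup_ju_j\leq u$ at every point (see \cite{GZ17}). For an upper semicontinuous (usc) function $g$ lying above some $\theta$-psh function, $P_\theta(g)$ denotes the largest $\theta$-psh function below $g$. Put $V_\theta:=P_\theta(0)$. A potential $u$ has minimal singularity if $u=V_\theta+O(1)$.

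The non-pluripolar product is local and multilinear, and puts no mass on pluripolar sets. Every closed positive $(1,1)$-current $T$ on an $n$-dimensional compact K\"ahler manifold $Y$ satisfies
\begin{equation}\label{eq:mass}
\int_YT^n\leq\vol(\{T\}).
\end{equation}
For these facts see \cite[\S1]{BEGZ10}. We write $\MA(u):=\theta_u^n/\vol(\{\theta\})$.

The Monge--Amp\`ere energy of a potential with minimal singularity is
\[
I_\theta(u)=\frac1{(n+1)\vol(\{\theta\})}\sum_{j=0}^n\int_X(u-V_\theta)\,\theta_u^j\wedge\theta_{V_\theta}^{n-j}.
\]
It extends to a non-decreasing usc function $\PSH(X,\theta)\to[-\infty,\infty)$ with $I_\theta(V_\theta)=0$ and $I_\theta(u+c)=I_\theta(u)+c$. One has $\mathcal E^1(X,\theta)=\{I_\theta>-\infty\}$. For $u,v\in\mathcal E^1(X,\theta)$, the measure $\MA(u)$ has total mass one and
\begin{equation}\label{eq:concave}
I_\theta(u)-I_\theta(v)\geq\int_X(u-v)\,\MA(u).
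\end{equation}
See \cite[\S2]{BEGZ10} and \cite[\S2]{DDNL18}. We also need the following standard facts.

\begin{theorem}\label{thm:std}
Let $u\in\mathcal E^1(X,\theta)$.
\begin{enumerate}
\item[(a)] \textup{\cite[Theorem 2.7]{DDNL25}} If $g=\min(u+c,0)$ with $c\in\mathbb R$, then $\MA(P_\theta(g))$ is carried by $\{P_\theta(g)=g\}$.
\item[(b)] \textup{\cite[Lemma 4.2]{BBGZ13}} If $g\in C^0(X)$, then $\frac{\mathrm d}{\mathrm dt}\big|_{t=0}I_\theta(P_\theta(u+tg))=\int_Xg\,\MA(u)$.
\item[(c)] \textup{\cite[Theorem B]{BEGZ10}} If $\theta_u^n=F\omega^n$ with $F\in L^p$ for some $p>1$, then $u$ has minimal singularity.
\end{enumerate}
\end{theorem}

The next statement is the main theorem of Di Nezza--Trapani \cite{DNT21}, for the zero obstacle.

\begin{theorem}\label{thm:DNT}
If $\phi\in\PSH(X,\theta)$ and $\phi\leq0$, then $\one_{\{\phi=0\}}\theta_\phi^n=\one_{\{\phi=0\}}\theta^n$.
\end{theorem}

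\subsection{Lelong numbers and integrability}

Lelong numbers are normalized so that $\log|z_1|^2$ has Lelong number $1$ along $\{z_1=0\}$. They are non-negative and additive. By Siu's theorem, $\pi^*\theta_\phi-\nu(\phi,E)[E]$ is a positive current for all $\phi\in\PSH(X,\theta)$.

We use one direction of the valuative criterion of integrability \cite{BFJ08}, \cite[Theorem B.5]{BBJ21}. This direction rests only on Demailly approximation and resolution of singularities.

\begin{theorem}\label{thm:val}
Let $w$ be qpsh and $p>0$. If $p\,\nu(w,E)\leq A_X(E)$ for all prime divisors $E$ over $X$, then $e^{-qw}\in L^1(X)$ for $0<q<p$.
\end{theorem}

Finally, we state the Demailly--Koll\'ar theorem \cite[Theorem 0.2(2)]{DK01}. The global form follows from the local one by adding local potentials of $B\omega$ on a finite cover.

\begin{theorem}\label{thm:DK}
Let $B>0$ and let $w_j\to w$ in $\PSH(X,B\omega)$. If $e^{-qw}\in L^1(X)$ for some $q>1$, then $e^{-w_j}\to e^{-w}$ in $L^1(X)$.
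\end{theorem}

\section{Contact sets and expected Lelong numbers}\label{sec:contact}

In this section we prove Theorem \ref{thm:basis}. For $\phi\in\PSH(X,\theta)$ with $\phi\leq0$, define the \emph{contact mass}
\[
m(\phi):=\int_{\{\phi=0\}}\MA(\phi)\in[0,1].
\]
For $0<a<1$ let $\mathcal K_a$ be the set of such $\phi$ with $m(\phi)\geq a$, and put
\[
\mathcal B_N:=\Big\{\frac1N\sum_{k=1}^{N-1}\phi_k\ :\ \phi_k\in\mathcal K_{k/N}\Big\}.
\]

\begin{lemma}\label{lem:compact}
The sets $\mathcal K_a$ and $\mathcal B_N$ are compact in $L^1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:DNT}, $\sigma:=\one_{\{V_\theta=0\}}\theta^n/\vol(\{\theta\})$ is a finite positive measure. A $\theta$-psh function $\phi\leq0$ satisfies $\phi\leq V_\theta\leq0$, so the same theorem gives $m(\phi)=\sigma(\{\phi=0\})$.

Let $\phi_j\in\mathcal K_a$. The contact sets are non-empty, so $\sup_X\phi_j=0$, and after passing to a subsequence $\phi_j\to\phi$ with $\sup_X\phi=0$. Since $\limsup_j\phi_j\leq\phi$ everywhere, $\phi$ vanishes at every point that lies in infinitely many of the sets $\{\phi_j=0\}$. Fatou's lemma gives
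\[
m(\phi)=\sigma(\{\phi=0\})\geq\limsup_j\sigma(\{\phi_j=0\})\geq a.
\]
Hence $\mathcal K_a$ is compact, and $\mathcal B_N$ is a continuous image of $\prod_k\mathcal K_{k/N}$.
\end{proof}

The next lemma contains Theorem \ref{thm:basis}(i). It is the only place where the definition of $S_\theta(E)$ is used.

\begin{lemma}\label{lem:lelong}
Suppose that $\phi_1,\dots,\phi_r\in\PSH(X,\theta)$ satisfy $\int_X\MA(\phi_k)\geq k/N$. Then for every prime divisor $E$ over $X$,
\[
\frac1N\sum_{k=1}^r\nu(\phi_k,E)\leq S_\theta(E).
\]
\end{lemma}

\begin{proof}
For $x>0$ let $c(x)$ be the number of indices $k$ with $\nu(\phi_k,E)>x$. If $c(x)>0$, the largest such $k$ is at least $c(x)$. For this $k$ the current $T:=\pi^*\theta_{\phi_k}-x[E]$ is positive. Outside proper analytic subsets $\pi$ identifies $T$ with $\theta_{\phi_k}$, so the two currents have the same non-pluripolar mass. By \eqref{eq:mass},
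\[
\frac{c(x)}N\leq\frac kN\leq\int_X\MA(\phi_k)\leq\frac{\vol(\{\pi^*\theta\}-x\{E\})}{\vol(\{\theta\})}.
\]
The inequality between the outer terms also holds when $c(x)=0$. Integrate it over $x>0$ and use $\int_0^\infty c(x)\,\mathrm dx=\sum_k\nu(\phi_k,E)$.
\end{proof}

The case $r=1$ gives a rough bound for arbitrary qpsh functions, which will control error terms.

\begin{corollary}\label{cor:rough}
For every $B>0$ there is $M>0$ such that $\nu(g,E)\leq MS_\theta(E)$ for all $g\in\PSH(X,B\omega)$ and all prime divisors $E$ over $X$.
\end{corollary}

\begin{proof}
As $\{\theta\}$ is big, $\theta_\rho\geq2\varepsilon\omega$ for some qpsh $\rho$ and some $\varepsilon>0$. The function $\phi:=\rho+\varepsilon g/B$ satisfies $\theta_\phi\geq\varepsilon\omega$, hence $\theta_\phi^n\geq\varepsilon^n\omega^n$. So $\int_X\MA(\phi)\geq1/N_0$ for an integer $N_0$ independent of $g$. Lemma \ref{lem:lelong} gives $\frac\varepsilon B\nu(g,E)\leq\nu(\phi,E)\leq N_0S_\theta(E)$.
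\end{proof}

It remains to prove the lower bound for finite energy potentials.

\begin{proposition}[=Theorem \ref{thm:basis}(ii)]\label{prop:lower}
If $u\in\mathcal E^1(X,\theta)$ and $u\leq0$, then some $v\in\mathcal B_N$ satisfies $v\leq(1-\frac1N)u-I_\theta(u)+1$.
\end{proposition}

\begin{proof}
For integers $j\geq0$ consider the envelopes
\[
u_j:=P_\theta(\min(u+j,0)).
\]
We have $u=u_0\leq u_1\leq\dots\leq V_\theta$, so $u_j\in\mathcal E^1(X,\theta)$ and $I_\theta(u_j)\leq0$.

Let $j\geq1$. By Theorem \ref{thm:std}(a), at $\MA(u_j)$-almost every point of $\{u_j<0\}$ we have $u_j=u+j>-\infty$. At such a point $u_j-u_{j-1}\geq1$, because $u_{j-1}\leq u+j-1$. Since $u_j\geq u_{j-1}$ everywhere, \eqref{eq:concave} gives
\[
I_\theta(u_j)-I_\theta(u_{j-1})\geq\int_{\{u_j<0\}}\MA(u_j)=1-m(u_j).
\]
Summing over $j$, we obtain
\begin{equation}\label{eq:sum}
\sum_{j\geq1}\big(1-m(u_j)\big)\leq-I_\theta(u).
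\end{equation}

In particular $m(u_j)\to1$. For $1\leq k\leq N-1$ let $j_k$ be the least $j\geq1$ with $m(u_j)\geq k/N$. Then $u_{j_k}\in\mathcal K_{k/N}$, and $m(u_j)<k/N$ for $1\leq j<j_k$. For fixed $j$, the condition $m(u_j)<k/N$ says that the positive integer $N-k$ is less than $N(1-m(u_j))$. It therefore holds for at most $N(1-m(u_j))$ values of $k$. Counting the pairs $(j,k)$ with $1\leq j<j_k$ in two ways and using \eqref{eq:sum},
\[
\sum_{k=1}^{N-1}(j_k-1)\leq N\sum_{j\geq1}\big(1-m(u_j)\big)\leq-NI_\theta(u).
\]
Since $u_{j_k}\leq u+j_k$, the function $v:=\frac1N\sum_{k=1}^{N-1}u_{j_k}\in\mathcal B_N$ satisfies
\[
v\leq\frac{N-1}Nu+\frac1N\sum_{k=1}^{N-1}j_k\leq\Big(1-\frac1N\Big)u-I_\theta(u)+1.\qedhere
\]
\end{proof}

Lemmas \ref{lem:compact} and \ref{lem:lelong} and Proposition \ref{prop:lower} prove Theorem \ref{thm:basis}.

\section{Twisted K\"ahler--Einstein metrics}\label{sec:KE}

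From now on we assume that $\delta_\psi:=\delta_\psi(\{\theta\})>1$. By definition,
\begin{equation}\label{eq:stable}
\nu(\psi,E)+\delta_\psi S_\theta(E)\leq A_X(E)\qquad\text{for all prime divisors $E$ over }X.
\end{equation}

\subsection{Energy properness of the Ding functional}

\begin{proof}[Proof of Theorem \ref{thm:MT}]
Choose $B>0$ with $\theta\leq B\omega$ and $\psi\in\PSH(X,B\omega)$, and let $M$ be given by Corollary \ref{cor:rough}. Fix $N\geq2$ so large that $p:=1+\frac1N$ satisfies
\[
\frac MN+p\Big(1+\frac{3M}N\Big)\leq\delta_\psi.
\]
By Theorem \ref{thm:basis}, the set
\[
\mathcal W:=\Big\{v+\frac2Nu+p\psi\ :\ v\in\mathcal B_N,\ u\in\PSH(X,\theta),\ \sup_Xu=0\Big\}
\]
is a compact subset of $\PSH(X,2pB\omega)$.

Let $w\in\mathcal W$. We apply Theorem \ref{thm:basis}(i) to $v$, and Corollary \ref{cor:rough} to $\frac2Nu$ and $\frac1N\psi$, to get $\nu(w,E)\leq\nu(\psi,E)+(1+\frac{3M}N)S_\theta(E)$. Multiplying by $p$ and bounding $\frac1N\nu(\psi,E)$ once more,
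\[
p\,\nu(w,E)\leq\nu(\psi,E)+\Big(\frac MN+p\Big(1+\frac{3M}N\Big)\Big)S_\theta(E)\leq A_X(E),
\]
where the last step is \eqref{eq:stable}. By Theorem \ref{thm:val}, $e^{-qw}$ is integrable for $1<q<p$. By Theorem \ref{thm:DK}, the function $w\mapsto\int_Xe^{-w}\omega^n$ is then finite and continuous on the compact set $\mathcal W$. So it is bounded by a constant $C_0$.

Now let $u\in\mathcal E^1(X,\theta)$ with $\sup_Xu=0$, and take $v$ from Theorem \ref{thm:basis}(ii). The element $w:=v+\frac2Nu+p\psi$ of $\mathcal W$ satisfies $w\leq p(u+\psi)-I_\theta(u)+1$. Hence
\[
\int_Xe^{-p(u+\psi)}\omega^n\leq e^{1-I_\theta(u)}\int_Xe^{-w}\omega^n\leq eC_0\,e^{-I_\theta(u)}.\qedhere
\]
\end{proof}

The Ding functional of \eqref{eq:KE} is
\[
\mathcal D(u):=-\log\int_Xe^{-u+f-\psi}\omega^n-I_\theta(u),\qquad u\in\mathcal E^1(X,\theta).
\]
It is unchanged when a constant is added to $u$. By \eqref{eq:MT} and H\"older's inequality it is real valued, and there is a constant $C_1$ such that
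\begin{equation}\label{eq:proper}
\mathcal D(u)\geq-\Big(1-\frac1p\Big)I_\theta(u)-C_1\qquad\text{whenever }\sup_Xu=0.
\end{equation}
As $I_\theta(u)\leq0$ for such $u$, this says that $\mathcal D$ is proper, and in particular bounded below.

\subsection{The proof of Theorem \ref{thm:main}}

What remains is the usual variational argument \cite{BBGZ13}, which we include for completeness. Let $u_j\in\mathcal E^1(X,\theta)$ be a minimizing sequence for $\mathcal D$ with $\sup_Xu_j=0$. By \eqref{eq:proper} the energies $I_\theta(u_j)$ are bounded. After passing to a subsequence, $u_j\to u$ in $L^1$ and almost everywhere, with $\sup_Xu=0$. Upper semicontinuity gives $I_\theta(u)\geq\limsup_jI_\theta(u_j)$, so $u\in\mathcal E^1(X,\theta)$. By \eqref{eq:MT} the functions $e^{-u_j-\psi}$ are bounded in $L^p$, so they converge to $e^{-u-\psi}$ in $L^1$. Therefore $\mathcal D(u)\leq\liminf_j\mathcal D(u_j)$, and $u$ is a minimizer.

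Let $g\in C^0(X)$ and $t\in\mathbb R$. We have $u-|t|\sup_X|g|\leq P_\theta(u+tg)\leq u+tg$. Thus $P_\theta(u+tg)\in\mathcal E^1(X,\theta)$, and
\[
h(t):=-\log\int_Xe^{-u-tg+f-\psi}\omega^n-I_\theta(P_\theta(u+tg))\geq\mathcal D(P_\theta(u+tg))\geq\mathcal D(u)=h(0).
\]
By Theorem \ref{thm:std}(b), $h$ is differentiable at $0$, and $h'(0)=0$ reads
\[
\int_Xg\,\MA(u)=\frac{\int_Xg\,e^{-u+f-\psi}\omega^n}{\int_Xe^{-u+f-\psi}\omega^n}.
\]
Since $g$ is arbitrary, $\theta_u^n=e^{c-u+f-\psi}\omega^n$ for some $c\in\mathbb R$, and $u-c$ solves \eqref{eq:KE}. The density of this measure is in $L^p$ by \eqref{eq:MT}, so $u-c$ has minimal singularity by Theorem \ref{thm:std}(c). \qed

\end{document}
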